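\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Geom}{\operatorname{Geom}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tod}{\underset{n\to\infty}{\overset{(d)}{\longrightarrow}}}

\title{Short proofs of the local limit theorems\\ for descent-biased permutations and trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Th\'evenin and Wagner proved that a random rooted labelled tree, weighted by $q^{\text{number of descents}}$ for a fixed $q\in(0,1]$, has a one-ended local limit. We give a short proof. It rests on an exact construction of this tree: take a size-conditioned Bienaym\'e--Galton--Watson tree with negative binomial offspring, and let every vertex either keep its parent or move below an elder sibling. The proof is independent of their three limit theorems for descent-biased permutations. We recover these too, from the representation of such a permutation as a shuffle with a random number of piles.
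\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$. A descent of a permutation $\sigma$ of $[n]$ is an index $i<n$ with $\sigma(i)>\sigma(i+1)$, and $d(\sigma)$ is the number of descents. For $q\in(0,1]$, the descent-biased permutation $S_n^{(q)}$ is defined by
\[
\P\big(S_n^{(q)}=\sigma\big)\propto q^{d(\sigma)}.
\]
Th\'evenin and Wagner \cite{TW23} found the limit law of its first entries in three phases, and used the last of these to obtain the local limit of the corresponding random tree. This note gives shorter proofs of these four theorems.

\paragraph*{The first entries of descent-biased permutations.}

For $c>0$, let $M_c$ be the set of positive integers maximizing $\log k-k/c$. By strict concavity, $M_c\subseteq\{\lfloor c\rfloor,\lceil c\rceil\}$. This set is a singleton unless $c=1/\log(1+1/k)$ for some integer $k\ge1$, in which case it is $\{k,k+1\}$. Throughout, $r\geq1$ is a fixed integer, and geometric variables take values in $\{1,2,\ldots\}$.

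\begin{theorem}[Degenerate phase]\label{thm:deg}
Suppose that $\log(1/q_n)=n/c+o(n)$ with $c>0$. If $M_c=\{k\}$, set $Z_c=k-1$. If $M_c=\{k,k+1\}$, suppose also that $\theta=\lim q_n(1+1/k)^n$ exists in $[0,\infty]$, and let $Z_c$ equal $k-1$ with probability $1/(1+\theta)$ and $k$ otherwise. Then
\[
\big(S_n^{(q_n)}(i)\big)_{1\le i\le r}\tod\big(G_1+\cdots+G_i\big)_{1\le i\le r},
\]
where, given $Z_c$, the $G_i$ are independent with law $\Geom(1/(Z_c+1))$.
\end{theorem}

The hypothesis on $\theta$, which concerns countably many values of $c$, is not stated in \cite{TW23}. We show that it is necessary. For instance, there is no limit when $q_n=2^{-n}e^{(-1)^n}$.

\begin{theorem}[Nondegenerate phase]\label{thm:nondeg}
Suppose that $q_n\to0$ and $\log q_n=o(n)$. With $E_1,E_2,\ldots$ independent exponential variables of mean $1$,
\[
\frac{\log(1/q_n)}{n}\big(S_n^{(q_n)}(i)\big)_{1\le i\le r}\tod\big(E_1+\cdots+E_i\big)_{1\le i\le r}.
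\]
\end{theorem}

Put $C_q=\log(1/q)/(1-q)$ and $C_1=1$. Let $(X_i)_{i\ge1}$ be the Markov chain on $[0,1]$ in which $X_1$ has density $C_qq^x$ and, given $X_j=x$, the density of $X_{j+1}$ at $y$ is proportional to $q^{y+\ind_{y<x}}$.

\begin{theorem}[Constant phase]\label{thm:const}
For fixed $q\in(0,1]$,
\[
\frac1n\big(S_n^{(q)}(i)\big)_{1\le i\le r}\tod(X_i)_{1\le i\le r}.
\]
\end{theorem}

\paragraph*{Descent-biased trees.}

In a rooted labelled tree $T$, an edge is a descent if the parent has a larger label than the child, and an ascent otherwise. Let $d(T)$ count the descents. The descent-biased tree $\cT_n^{(q)}$ is the random rooted non-plane tree on $[n]$ with
\[
\P\big(\cT_n^{(q)}=T\big)\propto q^{d(T)}.
\]
Write $B_r(T)$ for the ball of radius $r$ around the root, with the labels forgotten. A random locally finite rooted tree $\cT_*$ is the \emph{local limit} of $(\cT_n)$ if $B_r(\cT_n)$ converges in distribution to $B_r(\cT_*)$ for every $r$. A \emph{ray} is an infinite self-avoiding path starting at the root, and a tree is \emph{one-ended} if it has exactly one ray. The main result is the following.

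\begin{theorem}\label{thm:tree}
Let $q\in(0,1]$ be fixed. Then $\cT_n^{(q)}$ has a local limit $\cT_*^{(q)}$, and $\cT_*^{(q)}$ is almost surely one-ended.
\end{theorem}

The proof in \cite{TW23}, the only earlier one known to us, studies the ancestral line of the vertex $n$. It needs a pointwise refinement of Theorem~\ref{thm:const}, singularity analysis of the root degree and the path length, a saddle point estimate for large powers of the generating function, and a law of large numbers for the forest attached to that line. We replace all of these by one bijection (Proposition~\ref{prop:exact}). What remains is the classical convergence to Kesten's tree for one explicit offspring law, and we include its short proof. The limit is described explicitly in Remark~\ref{rem:explicit}.

Trees were enumerated by descents in \cite{ER86}; see also \cite{GS06}. Dubach, Th\'evenin and Wagner \cite{DTW26} recently obtained scaling limits of $\cT_n^{(q)}$ and its local limit at a uniform vertex, using analytic combinatorics. They also view the tree as recursive trees grafted onto one another. Our construction is in that spirit, but it cuts the tree at a random set of ascents as well as at the descents, which is what produces a single-type branching process. We are not aware of an earlier appearance of it. Its ingredients are known: the rule applied to each set of siblings is that of Hoppe trees \cite{LN13}, and deducing local limits from decorated branching processes is the method of enriched trees \cite{Stu20}.

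For permutations, we use inverse riffle shuffles \cite{BD92} and the classical count of barred permutations \cite{GS78}. Shuffles with a fixed number of piles already serve in \cite{TW23} for the degenerate phase, and the series $\sum_k k^nq^k$ is estimated there for the other two. Using its terms as the law of the number of piles handles all three phases together. The link between descents and fractional parts of partial sums, which appears in the constant phase, is familiar from \cite{Sta77}.

\paragraph*{Overview of the paper.}

Theorems~\ref{thm:deg}, \ref{thm:nondeg} and \ref{thm:const} are proved in Section~\ref{sec:perm}. Section~\ref{sec:trees} contains the whole proof of Theorem~\ref{thm:tree} and can be read on its own. No result of \cite{TW23} or \cite{DTW26} is used.

\section{Local limits of descent-biased permutations}\label{sec:perm}

\subsection{A shuffle with a random number of piles}

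Let $q\in(0,1)$, and choose $K\ge1$ with $\P(K=k)\propto k^nq^k$. Given $K$, let $A_1,\ldots,A_n$ be independent and uniform on $\{0,\ldots,K-1\}$. Let $U_1<\cdots<U_n$ be the numbers $nA_j+j$, $j\in[n]$, in increasing order, and let $S(i)\in[n]$ be the residue of $U_i$ modulo $n$.

\begin{lemma}\label{lem:shuffle}
The permutation $S$ has the law of $S_n^{(q)}$.
\end{lemma}

\begin{proof}
Each possible value $(k,a_1,\ldots,a_n)$ has probability proportional to $q^k$. It yields $S=\sigma$ if and only if
\[
0\le a_{\sigma(1)}\le\cdots\le a_{\sigma(n)}\le k-1,
\]
with $a_{\sigma(i)}<a_{\sigma(i+1)}$ at every descent $i$ of $\sigma$. Such a value is determined by the $n+1$ gaps in this chain. They are arbitrary nonnegative integers, except that $d(\sigma)$ specified ones must be positive, and their sum is $k-1$. Summing $q^k$ over the gaps gives $q^{1+d(\sigma)}(1-q)^{-n-1}$, which is proportional to $q^{d(\sigma)}$.
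\end{proof}

\subsection{Concentration}

Now let $q=q_n$ stay bounded away from $1$, and put $Q=n/\log(1/q_n)$, so that $Q=O(n)$.

\begin{lemma}\label{lem:conc}
\begin{itemize}
\item[(i)] If $Q\to c\in(0,\infty)$, then $\P(K\in M_c)\to1$.
\item[(ii)] If $Q\to\infty$, then $K/Q\to1$ in probability.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\P(K=k)\propto e^{n\psi(k/Q)}$, where $\psi(t)=\log t-t$ increases strictly on $(0,1]$ and decreases strictly on $[1,\infty)$. For (i), take $k_0\in M_c$ and $J=\{k\ge1:k\notin M_c\}$. For (ii), fix $\varepsilon>0$ and take $k_0=\lceil Q\rceil$ and $J=\{k\ge1:|k/Q-1|>\varepsilon\}$. In both cases $\psi(k_0/Q)$ is bounded, and there is $\delta>0$ such that $\psi(k/Q)\le\psi(k_0/Q)-\delta$ for all large $n$ and all $k\in J$. Therefore
\[
\P(K\in J)\le\sum_{k\in J}e^{n(\psi(k/Q)-\psi(k_0/Q))}
\le e^{-(n-1)\delta-\psi(k_0/Q)}\sum_{k\ge1}\frac kQe^{-k/Q}=O(Qe^{-n\delta})\to0.\qedhere
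\]
\end{proof}

\begin{lemma}\label{lem:poisson}
If $Q\to\infty$, then $(U_i/Q)_{i\le r}$ converges in distribution to $(\Gamma_i)_{i\le r}$, where $\Gamma_i=E_1+\cdots+E_i$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:conc} (ii), it suffices to prove this conditionally on $K=k$, for an arbitrary sequence $k=k_n\sim Q$. The points $(nA_j+j)/k$ are then independent. Let $p_j(I)$ be the probability that the $j$-th one lies in a bounded interval $I\subset(0,\infty)$ of length $|I|$. Since the progressions $\{na+j:0\le a<k\}$ partition $[nk]$,
\[
\sum_jp_j(I)=\frac{\#(kI\cap[nk])}{k}\to|I|,\qquad \max_jp_j(I)\le\frac{|I|}n+\frac1k\to0.
\]
So the numbers $N(I_1),\ldots,N(I_m)$ of points in disjoint bounded intervals satisfy, for $z_i\in[0,1]$,
\[
\E\prod_iz_i^{N(I_i)}=\prod_j\Big(1+\sum_i(z_i-1)p_j(I_i)\Big)\to\exp\Big(\sum_i(z_i-1)|I_i|\Big).
\]
They thus converge jointly to the counts of the unit Poisson process $\{\Gamma_1,\Gamma_2,\ldots\}$. The claim follows, because $U_i/k\le x$ if and only if $N((0,x])\ge i$.
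\end{proof}

\subsection{Proof of Theorems \ref{thm:deg}, \ref{thm:nondeg} and \ref{thm:const}}

\begin{proof}[Proof of Theorem \ref{thm:deg}]
Given $K=k$, the $U_i$ that are at most $n$ are the indices $j$ with $A_j=0$, that is, the success times in $n$ independent trials of success probability $1/k$. For fixed $k$ there are at least $r$ successes with probability tending to $1$, and then $S(i)=U_i$ for $i\le r$. Hence, given $K=k$, the vector $(S(i))_{i\le r}$ converges in distribution to the partial sums of independent $\Geom(1/k)$ variables.

By Lemma~\ref{lem:conc} (i) and the identity
\[
\P(K=k+1)/\P(K=k)=q_n(1+1/k)^n,
\]
$K$ converges in distribution to $Z_c+1$. This proves the theorem. If $M_c=\{k,k+1\}$, then $\P(S(1)=1)=\P(K=k)/k+\P(K=k+1)/(k+1)+o(1)$, which converges only if $\theta$ exists. So that hypothesis is necessary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nondeg}]
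Here $Q\to\infty$ and $Q=o(n)$. By Lemma~\ref{lem:poisson}, $U_r\le n$ with probability tending to $1$. On that event $S(i)=U_i$ for all $i\le r$, so the theorem is Lemma~\ref{lem:poisson} itself.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:const}]
For $q=1$ the permutation is uniform and the $X_i$ are independent and uniform, so the result is clear. Let $q<1$ and $\lambda=\log(1/q)$. Lemma~\ref{lem:poisson} gives $(U_i/n)_{i\le r}\to(\Gamma_i/\lambda)_{i\le r}$ in distribution. Almost surely no $\Gamma_i/\lambda$ is an integer, so we may reduce modulo $1$: the vector $(S(i)/n)_{i\le r}$ converges to the vector of fractional parts $(\{\Gamma_i/\lambda\})_{i\le r}$.

These fractional parts form a random walk modulo $1$, started from $0$. Its steps $\{E_i/\lambda\}$ have density $\sum_{m\ge0}\lambda q^{x+m}=C_qq^x$ on $[0,1)$. Its transition density from $x$ to $y$ is therefore $C_qq^{\{y-x\}}=C_qq^{-x}q^{y+\ind_{y<x}}$, so the walk is the chain $(X_i)$.
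\end{proof}

\begin{remark}
The joint density of $(X_1,\ldots,X_r)$ is thus $C_q^rq^{x_r+\#\{i<r\,:\,x_i>x_{i+1}\}}$. The expression in \cite[Section 4]{TW23} differs from this one because it leaves out the normalizing factor $q^{-x}$ of the transition density.
\end{remark}

\section{Local limits of descent-biased trees}\label{sec:trees}

Fix $q\in(0,1]$, and set
\[
p=1-q,\qquad w_k=q(q+p)(q+2p)\cdots(q+(k-1)p),\qquad w_0=1.
\]
The idea is to give every edge a red version of weight $q$, and every ascent an additional blue version of weight $p$. A descent then has total weight $q$, and an ascent has total weight $1$. The vertices that hang from a given vertex by one red edge followed by blue edges will be its offspring in a branching process.

\subsection{Kesten's tree}

Let $x_0=q^{q/p}$, and define the negative binomial law $\mu$ by
\[
\mu(k)=x_0\frac{w_k}{k!},\qquad \varphi(z)=\sum_{k\ge0}\mu(k)z^k=\Big(\frac{q}{1-pz}\Big)^{q/p}.
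\]
For $q=1$, read $x_0=e^{-1}$ and $\varphi(z)=e^{z-1}$. Since $\varphi(1)=\varphi'(1)=1$, this is a probability distribution of mean $1$. Let $\tau$ be the plane Bienaym\'e--Galton--Watson tree with offspring law $\mu$. It is almost surely finite, being critical with $\mu(0)>0$. Let $\tau_m$ be $\tau$ conditioned to have $m$ vertices.

Kesten's tree $\tau_\infty$ \cite{Kes86} is built along an infinite spine starting at the root. Independently, each spine vertex has $k$ children with probability $k\mu(k)$. A uniformly chosen child continues the spine, and the others are the roots of independent copies of $\tau$. Almost surely, $\tau_\infty$ is locally finite and the spine is its only ray.

\begin{proposition}\label{prop:kesten}
For every $r\geq 1$, the plane tree $B_r(\tau_m)$ converges in total variation to $B_r(\tau_\infty)$ as $m\to\infty$.
\end{proposition}

This is classical for any critical offspring law (see \cite{Ken75} and \cite[Theorem 7.1]{Jan12}). The usual argument is reproduced for our $\mu$ in Section~\ref{ssec:kesten}.

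\subsection{Rewiring}

Let $g$ be a locally finite plane tree. Every non-root vertex chooses a new parent, independently of all the others, as follows. If $v_1,\ldots,v_k$ are the children of $u$ from left to right, then $v_j$ chooses
\[
u\ \text{ with probability }\frac{q}{q+(j-1)p},\qquad
\text{each of }v_1,\ldots,v_{j-1}\text{ with probability }\frac{p}{q+(j-1)p}.
\]
The edge to the new parent is \emph{red} in the first case and \emph{blue} in the second. A new parent always precedes its child in the breadth-first order of $g$. So the new edges form a tree $R(g)$ with the same vertices and the same root.

\begin{proposition}\label{prop:exact}
Condition $R(\tau_{n+1})$ on the event that its root has exactly one child, and delete the root. As an unlabelled rooted tree, the result has the law of $\cT_n^{(q)}$.
\end{proposition}

\begin{proof}
Give the root of $\tau_{n+1}$ the label $0$. Label the other vertices by $[n]$, uniformly among the labellings that increase from left to right within each set of siblings. A plane tree with outdegrees $(k_u)$ has probability proportional to $\prod_uw_{k_u}/k_u!$, and it has $n!/\prod_uk_u!$ such labellings. Hence each non-plane tree $g$ on $\{0,\ldots,n\}$ rooted at $0$ is obtained with probability proportional to $\prod_uw_{k_u}$.

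This is exactly the product of the denominators in the rewiring rule. So every outcome, consisting of $g$ and the choices of its vertices, has probability proportional to
\[
q^{\#\text{red edges}}\,p^{\#\text{blue edges}}.
\]

An outcome produces a red and blue tree $t$ on $\{0,\ldots,n\}$, rooted at $0$, in which all descents and all edges at $0$ are red. Each such coloured tree comes from exactly one outcome. Indeed, the parent of $v$ in $g$ has to be the vertex at which the last red edge on the path in $t$ from $0$ to $v$ starts. Conversely, given $t$, this rule defines a tree $g$ rooted at $0$. Every red edge of $t$ is an edge of $g$, and every blue edge attaches a vertex to a sibling in $g$ with a smaller label. So $t$ is a rewiring of $g$.

Now sum over the colourings of a given tree $t$. Each descent and each edge at $0$ contributes a factor $q$, and each other edge contributes $q+p=1$. Thus $t$ has probability proportional to $q^{\deg_t(0)+d(t)}$. Deleting $0$ is a bijection from the trees with $\deg_t(0)=1$ to the rooted trees on $[n]$, and it preserves $d$. The proposition follows.
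\end{proof}

\begin{lemma}\label{lem:local}
Let $g$ be a locally finite plane tree.
\begin{itemize}
\item[(i)] The ball $B_r(R(g))$ is determined by $B_r(g)$ and the choices of the vertices of $B_r(g)$. In particular, $R(g)$ is locally finite.
\item[(ii)] If $g$ is one-ended, so is $R(g)$.
\end{itemize}
\end{lemma}

\begin{proof}
Walk away from the root in $R(g)$. A red step leads to a child in $g$, and a blue step leads to a later sibling in $g$. So the height in $g$ never decreases, and it increases by at most $1$ per step. This gives (i).

For (ii), $R(g)$ is infinite and locally finite, so it has a ray. Any ray of $R(g)$ takes infinitely many red steps, because sets of siblings are finite. Let $u_0,u_1,\ldots$ be the vertices at which these steps start. Then $u_0$ is the root and $u_{i+1}$ is a child of $u_i$ in $g$, so $(u_i)$ is the unique ray of $g$. Any two rays of $R(g)$ therefore share infinitely many vertices, and so they coincide.
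\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
By Proposition~\ref{prop:kesten} and Lemma~\ref{lem:local} (i), $B_{r+1}(R(\tau_{n+1}))$ converges in total variation to $B_{r+1}(R(\tau_\infty))$. The event $D$ that the root has exactly one child is determined by this ball, and for $R(\tau_\infty)$ it has probability at least $\mu(1)>0$. So the convergence also holds conditionally on $D$.

Let $\cT_*^{(q)}$ be $R(\tau_\infty)$ conditioned on $D$, with its root deleted. By Proposition~\ref{prop:exact}, $B_r(\cT_n^{(q)})$ converges in distribution to $B_r(\cT_*^{(q)})$ for every $r$. By Lemma~\ref{lem:local}, $\cT_*^{(q)}$ is almost surely locally finite and one-ended.
\end{proof}

\begin{remark}\label{rem:explicit}
The probability that the root of $\tau_\infty$ has $k$ children and that $D$ occurs is
\[
k\mu(k)\,\frac{qp^{k-1}(k-1)!}{w_k}=x_0\,qp^{k-1}.
\]
On this event, each child but the first picks a uniform elder sibling as its parent. So $\cT_*^{(q)}$ can be built as follows. Take a uniform recursive tree of size $\Geom(q)$. Identify a uniformly chosen vertex with the root of a copy of $R(\tau_\infty)$, and every other vertex with the root of a copy of $R(\tau)$, all copies being independent. For $q=1$ this is Kesten's tree with Poisson offspring.
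\end{remark}

\subsection{Proof of Proposition \ref{prop:kesten}}\label{ssec:kesten}

Let $f_\ell(m)$ be the probability that $\ell$ independent copies of $\tau$ have $m$ vertices in total. The generating function $y(x)=\sum_mf_1(m)x^m$ satisfies $y=x\varphi(y)$. Lagrange inversion \cite[Theorem A.2]{FS09} therefore gives
\[
f_\ell(m)=[x^m]y(x)^\ell=\frac\ell m[z^{m-\ell}]\varphi(z)^m
=\frac\ell m\cdot\frac{x_0^m\,p^{m-\ell}\,\Gamma(m/p-\ell)}{\Gamma(mq/p)\,(m-\ell)!},
\]
where the last fraction is replaced by $e^{-m}m^{m-\ell}/(m-\ell)!$ if $q=1$. For fixed $\ell\ge1$, Stirling's formula yields
\begin{equation}\label{eq:forest}
f_\ell(m)\sim\ell\sqrt{\frac{q}{2\pi}}\;m^{-3/2}.
\end{equation}

Let $t$ be a finite plane tree of height $r$, with $\ell\ge1$ vertices at height $r$ and $a$ other vertices. Let $\pi(t)$ be the product of $\mu(k_u)$ over these $a$ vertices, $k_u$ being the outdegree. In $\tau_\infty$, a spine vertex has $k$ children and passes the spine to a prescribed one of them with probability $\mu(k)$. Summing over the $\ell$ possible positions of the spine at height $r$, we get $\P(B_r(\tau_\infty)=t)=\ell\,\pi(t)$. On the other hand, by the branching property and \eqref{eq:forest},
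\[
\P\big(B_r(\tau_m)=t\big)=\pi(t)\,\frac{f_\ell(m-a)}{f_1(m)}\underset{m\to\infty}{\longrightarrow}\ell\,\pi(t).
\]
These countably many trees $t$ carry the whole law of $B_r(\tau_\infty)$, so the convergence holds in total variation. \qed

\begin{thebibliography}{99}

\bibitem{BD92} D.~Bayer and P.~Diaconis. Trailing the dovetail shuffle to its lair. \emph{Ann. Appl. Probab.}, 2:294--313, 1992.

\bibitem{DTW26} V.~Dubach, P.~Th\'evenin and S.~Wagner. Limits of descent-biased trees. arXiv:2609.15451, 2026.

\bibitem{ER86} \"O.~E\u{g}ecio\u{g}lu and J.~B. Remmel. Bijections for Cayley trees, spanning trees, and their $q$-analogues. \emph{J. Combin. Theory Ser. A}, 42:15--30, 1986.

\bibitem{FS09} P.~Flajolet and R.~Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem{GS06} I.~M. Gessel and S.~Seo. A refinement of Cayley's formula for trees. \emph{Electron. J. Combin.}, 11(2):R27, 2006.

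\bibitem{GS78} I.~M. Gessel and R.~P. Stanley. Stirling polynomials. \emph{J. Combin. Theory Ser. A}, 24:24--33, 1978.

\bibitem{Jan12} S.~Janson. Simply generated trees, conditioned Galton--Watson trees, random allocations and condensation. \emph{Probab. Surv.}, 9:103--252, 2012.

\bibitem{Ken75} D.~P. Kennedy. The Galton--Watson process conditioned on the total progeny. \emph{J. Appl. Probab.}, 12:800--806, 1975.

\bibitem{Kes86} H.~Kesten. Subdiffusive behavior of random walk on a random cluster. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 22:425--487, 1986.

\bibitem{LN13} K.~Leckey and R.~Neininger. Asymptotic analysis of Hoppe trees. \emph{J. Appl. Probab.}, 50:228--238, 2013.

\bibitem{Sta77} R.~P. Stanley. Eulerian partitions of a unit hypercube. In \emph{Higher Combinatorics} (M.~Aigner, ed.), p.~49. Reidel, 1977.

\bibitem{Stu20} B.~Stufler. Limits of random tree-like discrete structures. \emph{Probab. Surv.}, 17:318--477, 2020.

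\bibitem{TW23} P.~Th\'evenin and S.~Wagner. Local limits of descent-biased permutations and trees. arXiv:2312.11183, 2023.

\end{thebibliography}

\end{document}
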